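\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\JJ}{\mathbb J}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\N}{\nabla}
\newcommand{\Nb}{\overline{\nabla}}
\newcommand{\IP}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Generalized K\"ahler-Ricci flow on Calabi-Yau manifolds]{A short proof of convergence of generalized K\"ahler-Ricci flow on Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
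We give a short proof of the theorem of Apostolov, Fu, Streets and Ustinovskiy on global existence and convergence of the generalized K\"ahler-Ricci flow with holomorphically trivial canonical bundles. Along any pluriclosed flow on a Calabi-Yau manifold, a natural primitive of the Bismut Ricci form decays by the maximum principle. Near the Ricci-flat metric, a linear elliptic estimate shows that this primitive controls the metric. Exponential convergence follows from these two facts and the intermediate value theorem. The required transgression formula and uniqueness theorem are proved by direct computations with spinors.
\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold with $c_1=0$, each K\"ahler class contains a unique Ricci-flat metric \cite{Yau}, and the K\"ahler-Ricci flow converges to it \cite{Cao}. Apostolov, Fu, Streets and Ustinovskiy \cite{AFSU} extended the convergence theorem to the generalized K\"ahler-Ricci flow (GKRF) of Streets and Tian \cite{STGK}. Our purpose is to give a short proof of their result. Throughout, $M^{2n}$ is compact and connected.

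\subsection{Generalized Calabi-Yau geometries and the flow}

A generalized K\"ahler structure $m=(g,b,I,J)$ has \emph{holomorphically trivial canonical bundles} if its two generalized complex structures are defined by global closed pure spinors $\psi_1,\psi_2$ (definitions are recalled in \S\ref{s:background}). The Mukai pairings $(\psi_i,\bar\psi_i)$ are then volume forms, and we orient $M$ by them. The \emph{Ricci potential} and the \emph{Mabuchi energies} are
\[
\Phi=-\log\frac{(\psi_1,\bar\psi_1)}{(\psi_2,\bar\psi_2)},\qquad \MM_i=\int_M\Phi\,(\psi_i,\bar\psi_i).
\]
One calls $m$ a \emph{generalized Calabi-Yau geometry} if $\Phi$ is constant \cite{GThesis}. The numbers $V_i=\int_M(\psi_i,\bar\psi_i)$ and $\lambda=\log(V_2/V_1)$ depend only on the twisted cohomology classes of the spinors. By Jensen's inequality,
\[
\MM_1\leq\lambda V_1,\qquad \MM_2\geq\lambda V_2,
\]
with equality exactly when $\Phi\equiv\lambda$. We write $[m]$ for the generalized K\"ahler class of $m$.

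\begin{thm}[{\cite[Theorem 7.6]{AFSU}}]\label{t:main}
Let $m_t$ be the GKRF starting at a generalized K\"ahler structure $m=(g,b,I,J)$ on $M$ whose canonical bundles are holomorphically trivial.
\begin{enumerate}
\item If $(M,I)$ admits a K\"ahler metric, then $m_t$ is defined for all $t\geq0$, and $\MM_i(m_t)\to\lambda V_i$ for $i=1,2$.
\item If $[m]$ contains a generalized Calabi-Yau geometry, then it contains only one, and $m_t$ converges to it exponentially in every $C^k$ norm.
\end{enumerate}
\end{thm}

The proof also shows that the hypotheses of (1) and (2) are equivalent.

\subsection{Pluriclosed flow on Calabi-Yau backgrounds}

Under GKRF the pair $(g_t,I)$ evolves by pluriclosed flow. The analytic part of Theorem \ref{t:main} is contained in the following statement, which was recently obtained by Streets and which we also reprove.

\begin{thm}[{\cite[Theorem 1.3]{S26}}]\label{t:PCF}
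Let $(M,I)$ admit a K\"ahler metric and have $c_1=0$. For every pluriclosed metric $g_0$, the pluriclosed flow starting at $g_0$ is defined for all $t\geq 0$. It converges exponentially, in every $C^k$ norm, to a Ricci-flat K\"ahler metric $h$ in the Aeppli class of $g_0$.
\end{thm}

In \cite{AFSU}, convergence is proved by a continuity method along a path of initial data. Openness comes from a dynamical stability theorem. Closedness comes from a backward regularity theorem, proved by point picking and Cheeger-Gromov compactness. The proof in \cite{S26} uses weighted Green's function estimates, a Gaussian integrability bound, scalar curvature monotonicity, and both elliptic and parabolic Moser iteration. In return it reproves Yau's theorem, which \cite{AFSU} and the present paper take as known.

We keep from \cite{AFSU} the idea of varying the initial data, but need none of these tools. Our argument rests on two estimates for the $(1,0)$-form
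\[
\eta=\tfrac12\del\log\frac{\det g}{\det h}-\theta,
\]
where $\theta$ is the $(1,0)$ part of the Lee form.
\begin{itemize}
\item Along the flow, $|\eta|^2\leq C/t$, by the maximum principle (Lemma \ref{l:decay}).
\item If $\|g-h\|_{C^0}\leq\delta$, then $\|g-h\|_{C^0}\leq C\sup|\eta|$, by the $L^p$ estimate for the Laplacian of $h$ (Lemma \ref{l:gap}).
\end{itemize}
So at late times no flow starting on the segment from $h$ to $g_0$ is at distance exactly $\delta$ from $h$. Since the segment is connected, all of these flows are within $\delta$ of $h$. The same two estimates then show that $\sup|\eta|$ is halved in a fixed amount of time. Chow and Liao \cite{CL} use a similar halving argument, based on a diameter bound, for K\"ahler-Ricci flow.

For global existence we follow \cite{SND,AS,AFSU}, using the reduction and the evolution equations of \cite{SBI}. The one change is that $\eta$ takes the place of $d\Phi$. This frees the estimates from generalized K\"ahler geometry, and is the reason that a straight segment of initial data can be used.

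\subsection{Transgression and uniqueness}

To pass from Theorem \ref{t:PCF} to Theorem \ref{t:main} one needs to express the Bismut Ricci form through $\Phi$, and to know that a class contains at most one generalized Calabi-Yau geometry. In \cite{AFSU} the first is proved by approximation, using a local version of Goto's deformation theorem and Hodge theory with boundary. The second uses the Beauville-Bogomolov decomposition. We obtain the first by differentiating one algebraic identity between the spinors. The second reduces to Calabi's uniqueness theorem once canonical deformations are viewed as imaginary $B$-field transforms, as in the work of Gualtieri \cite{GHam}.

No result of \cite{AFSU} or \cite{S26} is used. Apart from foundational material and linear theory, we quote the theorems of Calabi-Yau and Demailly-P\u aun, and the higher regularity of uniformly parabolic pluriclosed flows. All of these are stated in \S\ref{s:background}, and all are also used in \cite{AFSU}.

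\section{Background}\label{s:background}

\subsection{Generalized K\"ahler structures}

We refer to \cite{GThesis,GGK} for the facts in this subsection. Fix a closed real three-form $H_0$. The bundle $E=TM\oplus T^*M$ carries the pairing and bracket
\[
\IP{X+\xi,Y+\xi'}=\tfrac12(\xi(Y)+\xi'(X)),\quad [X+\xi,Y+\xi']=[X,Y]+L_X\xi'-i_Yd\xi+i_Yi_XH_0 .
\]
It acts on differential forms, or \emph{spinors}, by the Clifford action $(X+\xi)\cdot\psi=i_X\psi+\xi\wedge\psi$. A spinor is \emph{closed} if it is killed by $d_{H_0}=d-H_0\wedge$. Sign conventions for $H_0$ vary, and ours is the one for which (\ref{f:Lie}) holds. The Mukai pairing is $(\psi,\chi)=(2\ii)^{-n}[\psi\wedge\chi^\top]_{2n}$, where $\top$ reverses the order of products of one-forms. Its integral descends to $d_{H_0}$-cohomology, and
\begin{equation}\label{f:Mukai}
(e\cdot\psi,\chi)=-(\psi,e\cdot\chi),\qquad(\psi,\chi)=(-1)^n(\chi,\psi).
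\end{equation}
For a section $e=X+\xi$ of $E\otimes\mathbb C$ put
\[
\LL_e\psi=d_{H_0}(e\cdot\psi)+e\cdot d_{H_0}\psi=L_X\psi+(d\xi-i_XH_0)\wedge\psi .
\]
The first expression shows that $\LL_e\psi=0$ if $\psi$ is closed and $e\cdot\psi=0$. The second gives
\begin{equation}\label{f:Lie}
\LL_e(e'\cdot\psi)=[e,e']\cdot\psi+e'\cdot\LL_e\psi,\qquad L_X(\psi,\chi)=(\LL_e\psi,\chi)+(\psi,\LL_e\chi).
\end{equation}

A \emph{generalized K\"ahler structure} is a pair of commuting orthogonal complex structures $\JJ_1,\JJ_2$ on $E$ such that $\IP{-\JJ_1\JJ_2\,\cdot,\cdot}$ is positive definite and the $\ii$-eigenbundles $L_1,L_2$ are closed under the bracket. It is described by a metric $g$, a two-form $b$, and complex structures $I,J$ for each of which $g$ is Hermitian and pluriclosed. Namely, setting $X^\pm=X+i_X(b\pm g)$, one has
\begin{equation}\label{f:L}
\begin{gathered}
L_1=\ell_+\oplus\ell_-,\qquad L_2=\ell_+\oplus\bar\ell_-,\\
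\ell_+=\{X^+: X\in T^{1,0}_I\},\qquad\ell_-=\{Y^-:Y\in T^{1,0}_J\}.
\end{gathered}
\end{equation}
The bundles $C_\pm=\{X^\pm\}$ are orthogonal complements in $E$, and $\IP{X^+,Y^+}=g(X,Y)$. The Bismut connection $\N^B$ of $(g,I)$ is given by Hitchin's formula \cite{Hitchin} (see also \cite{GFS}):
\begin{equation}\label{f:Hitchin}
\text{the $C_+$ component of }[Y^-,X^+]\text{ is }(\N^B_YX)^+ .
\end{equation}
The spinors annihilated by $L_i$ form a line bundle, the canonical bundle of $\JJ_i$. We say that a nowhere zero section $\psi_i$ of it \emph{defines} $\JJ_i$. In this case $(\psi_i,\bar\psi_i)$ is nowhere zero.

A smooth path of generalized K\"ahler structures is a \emph{canonical family} if
\begin{equation}\label{f:canonical}
\dot\JJ_i=[\JJ_i,K\JJ_i]=K+\JJ_iK\JJ_i,\qquad i=1,2,
\end{equation}
for closed real two-forms $K_t$, acting by $X+\xi\mapsto i_XK_t$ \cite{GS}. The family is \emph{exact} if each $K_t$ is exact. The \emph{generalized K\"ahler class} $[m]$ consists of the structures joined to $m$ by exact canonical families.

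\subsection{Pluriclosed metrics}

Let $\omega=\ii g_{i\bar j}dz^i\wedge d\bar z^j$ be a Hermitian metric on $(M,I)$ with $\del\delb\omega=0$. Write $\N$ and $\Nb$ for the $(1,0)$ and $(0,1)$ parts of its Chern connection, and $R$ for its Chern curvature. Set
\begin{gather*}
\Gamma_{ij}^k=g^{\bar lk}\del_ig_{j\bar l},\qquad T_{ij\bar l}=\del_ig_{j\bar l}-\del_jg_{i\bar l},\qquad T_{ij}^k=g^{\bar lk}T_{ij\bar l},\qquad\theta_i=T_{ik}^k,\\
\Delta=g^{\bar lk}\N_k\N_{\bar l},\qquad S_{i\bar j}=g^{\bar lk}R_{k\bar li\bar j},\qquad Q_{i\bar j}=g^{\bar lk}g^{\bar qp}T_{ik\bar q}\overline{T_{jl\bar p}} .
\end{gather*}
The squared norm of a tensor is the sum of the squared moduli of its components in a $g$-unitary frame. Thus $Q\geq0$, $\tr_gQ=|T|^2$ and $|\theta|^2\leq n|T|^2$. For a $(1,0)$-form $\xi$ define
\[
(D\xi)_{i\bar j}=\del_{\bar j}\xi_i+\del_i\bar\xi_{\bar j},\qquad\dv\xi=g^{\bar ji}\del_{\bar j}\xi_i .
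\]
Two pluriclosed metrics lie in the same Aeppli class exactly when they differ by some $D\xi$. Since $\del_ig^{\bar lp}=-g^{\bar lk}\Gamma_{ik}^p$, we have
\begin{equation}\label{f:P}
\del_i\dv\xi+g^{\bar lk}\del_{\bar l}(\del_k\xi_i-\del_i\xi_k)=\Delta\xi_i-g^{\bar lk}T_{ik}^p\,\del_{\bar l}\xi_p .
\end{equation}

Suppose $\nu$ is a volume form whose density in holomorphic coordinates has pluriharmonic logarithm. It may come from a holomorphic volume form or from a Ricci-flat K\"ahler metric. Put
\begin{equation}\label{f:eta}
u=\log\frac{dV_g}{\nu},\qquad\eta=\tfrac12\del u-\theta .
\end{equation}
The standard formulas for the Ricci form $\rho$ of $\N^B$ \cite{STPCF,STReg} then read
\begin{equation}\label{f:rho}
\rho=\ii\,d(\eta-\bar\eta),\qquad D\eta=-S+Q,
\end{equation}
and $D\eta$ is the Hermitian tensor corresponding to $-\rho^{1,1}$. Differentiating $d\omega^{n-1}=(\theta+\bar\theta)\wedge\omega^{n-1}$ gives $d(\theta+\bar\theta)\wedge\omega^{n-1}=0$, which says that $\dv\theta$ is real. Hence $\dv\eta$ is real, and the trace of (\ref{f:rho}) is
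\begin{equation}\label{f:trace}
\tr_gD\eta=2\dv\eta=\Delta u+|T|^2 .
\end{equation}

By the theorems of Calabi and Yau \cite{Yau}, if $c_1=0$ then each K\"ahler class contains exactly one Ricci-flat metric. We need the following known consequence (cf.\ \cite[Proposition 6.1]{AS}).

\begin{lemma}\label{l:background}
If $(M,I)$ admits a K\"ahler metric and $c_1=0$, then every pluriclosed metric has the form $g=h+D\alpha$, with $h$ K\"ahler and Ricci-flat.
\end{lemma}

\begin{proof}
By the $\del\delb$-lemma, $\omega=\kappa+\delb\xi+\del\bar\xi$ with $\kappa$ a closed real $(1,1)$-form. For each irreducible subvariety $Z$ of dimension $p$, Stokes' theorem gives
\[
\int_Z\kappa^p=\int_Z(\omega+\del\xi+\delb\bar\xi)^p\geq\int_Z\omega^p>0,
\]
because $\omega^{p-2j}\wedge(\del\xi)^j\wedge(\delb\bar\xi)^j\geq0$ on $Z$. By Demailly-P\u aun \cite{DP}, the K\"ahler cone is a connected component of the set of real $(1,1)$-classes for which all these integrals are positive. The classes $[\kappa]$ arising from pluriclosed metrics form a convex set containing the K\"ahler cone, so they are all K\"ahler. Let $h$ be the Ricci-flat metric in $[\kappa]$.
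\end{proof}

\subsection{Pluriclosed flow and GKRF}\label{ss:flows}

We run both flows at half the speed used in \cite{AFSU}. \emph{Pluriclosed flow} is the equation $\dot\omega=-\rho^{1,1}$, that is,
\begin{equation}\label{f:PCF}
\dot g=D\eta=-S+Q .
\end{equation}
This is a strictly parabolic quasilinear system \cite{STPCF}. Solutions therefore exist for a short time and are unique, and on compact intervals of existence they depend continuously on the initial data.

In GKRF we keep $I$ fixed. The metric then solves (\ref{f:PCF}), $b$ is recovered by an integration in time, and $J$ is transported by the difference of the two Lee vector fields. The solution exists, and is generalized K\"ahler, for as long as the pluriclosed flow exists \cite{STGK}. It is the canonical family (\ref{f:canonical}) with $K=-\rho$ \cite[Theorem 1.4]{GS}.

Finally we quote the analogue of the Calabi and Evans-Krylov estimates.

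\begin{thm}[{\cite[Theorem 1.7]{SBI}, \cite{JS}}]\label{t:reg}
Let $h$ be K\"ahler and Ricci-flat, and let $g_t=h+D\alpha_t$, with $\dot\alpha=\eta$, solve pluriclosed flow on $M\times[0,t_*)$, where $t_*\leq\infty$. If $\Lambda^{-1}h\leq g_t\leq\Lambda h$ and $|\del\alpha_t|\leq\Lambda$ for a constant $\Lambda$, then $g_t$ is bounded in every $C^k(h)$ norm, uniformly in $t$. In particular, if $t_*<\infty$ the flow extends past $t_*$.
\end{thm}

The references give the estimate on time intervals of length at most one, and the statement above follows by translation in time.

\section{Generalized Calabi-Yau geometries}

This section contains the generalized K\"ahler geometry that we need. The statements are those of \cite[\S4]{AFSU}, in the form required here, and the proofs are different.

\subsection{The transgression formula}

The idea is that the quotient of $\psi_1$ by $\bar\psi_2$ is a section of the anticanonical bundle of $I$. For the relation between the spinors and holomorphic volume forms in the physics literature, see \cite{HLRUZ}.

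\begin{prop}\label{p:transgression}
Suppose $(g,b,I,J)$ is defined by closed pure spinors $\psi_1,\psi_2$. Then the Bismut Ricci form of $(g,I)$ is $\rho=-\ii\,\del_J\delb_J\Phi$, and $(M,I)$ has a holomorphic volume form.
\end{prop}

\begin{proof}
Since $\ell_+$ is isotropic, $\zeta=X_1\wedge\dots\wedge X_n\in\Lambda^nT^{1,0}_I$ acts on spinors as $X_1^+\cdots X_n^+$. For a unitary frame, the elements $v_j=X_j^+$ satisfy $v_j\bar v_k+\bar v_kv_j=2\delta_{jk}$ and $v_j\cdot\psi_2=0$. By (\ref{f:Mukai}) it follows that, for every $\zeta$ and every spinor $\chi$,
\begin{equation}\label{f:pair}
(\zeta\cdot\chi,\bar\zeta\cdot\psi_2)=(-2)^n|\zeta|^2(\chi,\psi_2).
\end{equation}
In particular $\zeta\cdot\bar\psi_2\neq0$ when $\zeta\neq0$. This spinor is killed by $\ell_+$. It is also killed by $\ell_-$, which anticommutes with $\ell_+$ and kills $\bar\psi_2$. So there is a unique nowhere zero section $\zeta$ of $\Lambda^nT_I^{1,0}$ with
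\[
\psi_1=\zeta\cdot\bar\psi_2 .
\]
Taking $\chi=\bar\psi_2$ in (\ref{f:pair}) gives $2^n|\zeta|^2=e^{-\Phi}$. Write $\zeta=X_1\wedge\dots\wedge X_n$ locally. For a section $e$ of $L_1$ we have $\LL_e\psi_1=0$, so by (\ref{f:Lie}),
\begin{equation}\label{f:diff}
\sum_jX_1^+\cdots[e,X_j^+]\cdots X_n^+\cdot\bar\psi_2+\zeta\cdot\LL_e\bar\psi_2=0 .
\end{equation}

First take $e=Y^-$ in $\ell_-$. Then $\LL_e\bar\psi_2=0$. The bracket $[e,X_j^+]$ lies in $\ell_+\oplus\ell_-$. Its $\ell_-$ component contributes nothing to (\ref{f:diff}), and its $\ell_+$ component is given by (\ref{f:Hitchin}). Hence $\N^B_Y\zeta=0$ for all $Y\in T^{1,0}_J$. In other words $\N^B\zeta=a\otimes\zeta$, where $a$ has type $(0,1)$ for $J$. As $\N^B$ is unitary, $a+\bar a=d\log|\zeta|^2=-d\Phi$. Thus $a=-\delb_J\Phi$, and $\rho=\ii\,da=-\ii\,\del_J\delb_J\Phi$.

Next take $e=X^+$ in $\ell_+$, so that $\LL_e\psi_2=0$. Since $\ell_+=L_1\cap L_2$ is closed under the bracket, $[e,X_j^+]=[X,X_j]^+$, and $L_X\zeta=c\zeta$ for some function $c$. Now (\ref{f:diff}) says that $\zeta\cdot(c\bar\psi_2+\LL_e\bar\psi_2)=0$. With $\mu=(\bar\psi_2,\psi_2)$, formulas (\ref{f:pair}) and (\ref{f:Lie}) give
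\[
0=(c\bar\psi_2+\LL_e\bar\psi_2,\psi_2)=c\mu+L_X\mu .
\]
The nowhere zero $(0,n)$-form $i_\zeta\mu$ therefore satisfies $i_Xd(i_\zeta\mu)=L_X(i_\zeta\mu)=0$ for all $X\in T_I^{1,0}$. Its conjugate is a holomorphic volume form.
\end{proof}

\subsection{Rigidity and uniqueness}

The K\"ahler rigidity in the next statement is attributed in \cite{AFSU} to Hu and Huang \cite{HH}.

\begin{cor}\label{c:rigidity}
A generalized K\"ahler structure defined by closed pure spinors is a generalized Calabi-Yau geometry if and only if $(g,I)$ is K\"ahler and Ricci-flat.
\end{cor}

\begin{proof}
Since $M$ is compact, Proposition \ref{p:transgression} shows that $\Phi$ is constant if and only if $\rho=0$. This holds if $(g,I)$ is K\"ahler and Ricci-flat. Conversely, suppose $\rho=0$, and define $u$ using the holomorphic volume form. Then $\Delta u=-|T|^2$ by (\ref{f:trace}). By the strong maximum principle $u$ is constant and $T=0$. So $g$ is K\"ahler, with Ricci form $\rho=0$.
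\end{proof}

\begin{lemma}\label{l:families}
Along a canonical family, put $F_t=\int_0^tK_r\,dr$. Then $L_i^t=(1-\ii F_t)L_i^0$, the complex structure $I$ is constant, and
\begin{equation}\label{f:bg}
i_X(b_t+g_t)=i_X(b_0+g_0-\ii F_t)\quad\text{for }X\in T^{1,0}_I,\qquad\omega_t=\omega_0+F_t^{1,1}.
\end{equation}
If closed spinors $\psi_i$ define $\JJ_i^0$, then the closed spinors $\psi_i^t=e^{\ii F_t}\wedge\psi_i$ define $\JJ_i^t$. If the family is exact, their twisted cohomology classes are constant.
\end{lemma}

\begin{proof}
Let $e_0\in L_i^0$ and $e_t=(1-\ii F_t)e_0$, so that $\dot e=-\ii Ke$. By (\ref{f:canonical}), $w=(\JJ_i-\ii)e$ solves $\dot w=\JJ_iKw$. As $w_0=0$, it vanishes identically. This proves the formula for $L_i^t$, and hence the same formula for $\ell_+=L_1\cap L_2$. Comparing vector parts shows that $I$ is constant, and comparing covector parts gives the first equation of (\ref{f:bg}). The second follows by evaluating the first on $\bar X$ and taking real parts.

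Finally, $e_t\cdot\psi_i^t=e^{\ii F_t}\wedge(e_0\cdot\psi_i)=0$. If $K=da$, then $\dot\psi_i=\ii\,d_{H_0}(a\wedge\psi_i^t)$.
\end{proof}

Along GKRF these spinors solve $\dot\psi_i=-\ii\rho\wedge\psi_i$. As in \cite{AFSU}, they are the ones used to define $\Phi$ and $\MM_i$ at time $t$.

\begin{prop}\label{p:unique}
A generalized K\"ahler class contains at most one generalized Calabi-Yau geometry.
\end{prop}

\begin{proof}
Given two, Lemma \ref{l:families} provides a real form $F=da$ with $L_i'=(1-\ii F)L_i$ and $\omega'=\omega+F^{1,1}$. Both metrics are K\"ahler and Ricci-flat by Corollary \ref{c:rigidity}. Thus $F-F^{1,1}$ is closed, and comparing types shows that $F^{2,0}=\del a^{1,0}$ is holomorphic. A $\del$-exact holomorphic form on a compact K\"ahler manifold vanishes. Hence $\omega'-\omega=F$ is exact, and Calabi's uniqueness theorem gives $F=0$. Therefore $L_i'=L_i$.
\end{proof}

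\section{Global existence on Calabi-Yau backgrounds}\label{s:existence}

In this section $h$ is a Ricci-flat K\"ahler metric, and $g_t$ is any pluriclosed flow with $g_0=h+D\alpha_0$. We take $\nu=dV_h$ in (\ref{f:eta}), and write $\square=\del_t-\Delta$.

\subsection{Evolution equations}

Set $\alpha_t=\alpha_0+\int_0^t\eta_r\,dr$ and $\gamma_{ij}=\del_i\alpha_j-\del_j\alpha_i$. Then
\[
g=h+D\alpha,\qquad T_{ij\bar l}=\del_{\bar l}\gamma_{ij}.
\]
Following \cite{SBI}, we split off a scalar part of $\alpha$. Let $f$ be the complex-valued solution of the linear equation $\square f=u-2\dv\alpha$ with $f_0=0$, and let $\beta=\alpha-\frac12\del f$. Then
\begin{equation}\label{f:f}
\dot f=u-2\dv\beta,\qquad\square\Re f=u-n+\tr_gh .
\end{equation}

\begin{lemma}\label{l:evolution}
One has
\begin{gather*}
\square u=|T|^2,\qquad\square\gamma=0,\qquad|\square\dot f|\leq4|\Nb\eta||\Nb\beta|,\\
\square\beta_i=-g^{\bar lk}T_{ik}^p\,\del_{\bar l}\beta_p,\qquad\square\eta_i=g^{\bar lk}T_{ik}^p\,\del_p\bar\eta_{\bar l}.
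\end{gather*}
\end{lemma}

\begin{proof}
Since $\dot u=\tr_gD\eta$, the first equation is (\ref{f:trace}). Using $\del_iT_{kj\bar l}+\del_jT_{ik\bar l}=\del_kT_{ij\bar l}$, we find
\begin{align*}
\dot\gamma_{ij}&=\del_i(g^{\bar lk}T_{kj\bar l})+\del_j(g^{\bar lk}T_{ik\bar l})
=g^{\bar lk}\big(\del_kT_{ij\bar l}-\Gamma_{ik}^pT_{pj\bar l}-\Gamma_{jk}^pT_{ip\bar l}\big)\\
&=\Delta\gamma_{ij}-T_{ik}^pT_{pj}^k-T_{jk}^pT_{ip}^k .
\end{align*}
The last two terms cancel on exchanging $k$ and $p$.

By (\ref{f:f}), $\dot\beta=\eta-\frac12\del\dot f=\del\dv\beta-\theta$. Since $\del\beta=\del\alpha$, this is the left side of (\ref{f:P}) with $\xi=\beta$, which gives the equation for $\beta$. Differentiating $\eta_i=\frac12\del_iu-g^{\bar lk}T_{ik\bar l}$ in time, and using $\dot u=2\dv\eta$, gives
\[
\dot\eta_i=\del_i\dv\eta+g^{\bar lk}\del_{\bar l}(\del_k\eta_i-\del_i\eta_k)+g^{\bar lk}T_{ik}^p\big(\del_{\bar l}\eta_p+\del_p\bar\eta_{\bar l}\big).
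\]
The equation for $\eta$ now follows from (\ref{f:P}). Finally, differentiating (\ref{f:f}),
\[
\ddot f=\dot u-2\dv\big(\eta-\tfrac12\del\dot f\big)-2(\del_tg^{\bar ji})\del_{\bar j}\beta_i=\Delta\dot f-2(\del_tg^{\bar ji})\del_{\bar j}\beta_i,
\]
and $|\dot g|=|D\eta|\leq2|\Nb\eta|$.
\end{proof}

\begin{lemma}\label{l:norms}
There is a constant $B=B(h)>0$ such that
\[
\square|\gamma|^2\leq-|T|^2,\qquad\square\log\tr_gh\leq B\tr_gh .
\]
For both $\xi=\beta$ and $\xi=\eta$,
\[
\square|\xi|^2\leq0\qquad\text{and}\qquad\square|\xi|^2\leq-\tfrac12|\Nb\xi|^2+|\xi|^2|T|^2 .
\]
\end{lemma}

\begin{proof}
A time-dependent section $\xi$ of $(\Lambda^{1,0})^{\otimes p}$ satisfies the Bochner formula
\begin{equation}\label{f:Bochner}
\square|\xi|^2=2\Re\IP{\square\xi,\xi}-|\N\xi|^2-|\Nb\xi|^2-\IP{Q\xi,\xi},
\end{equation}
where $Q$ acts as a derivation on the $p$ factors. Indeed, commuting derivatives contributes $\IP{S\xi,\xi}$ to $\Delta|\xi|^2$, while the variation of the metric contributes $\IP{(S-Q)\xi,\xi}$ to $\del_t|\xi|^2$. The inequality for $\gamma$ follows because $\Nb\gamma=T$ and $Q\geq0$.

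For $p=1$ we have $\IP{Q\xi,\xi}=|T_\xi|^2$, where $(T_\xi)_{k\bar l}=g^{\bar ji}\bar\xi_{\bar j}T_{ik\bar l}$. For $\xi=\beta$ or $\eta$, Lemma \ref{l:evolution} gives $|\IP{\square\xi,\xi}|\leq|T_\xi||\Nb\xi|$. Hence
\[
\square|\xi|^2\leq-\big(|\Nb\xi|-|T_\xi|\big)^2\leq-\tfrac12|\Nb\xi|^2+|T_\xi|^2,
\]
which proves both inequalities for $\xi$.

The remaining inequality is the Schwarz lemma. Let $\xi$ be the identity, viewed as a holomorphic section of $\Lambda^{1,0}\otimes T^{1,0}$ with the metric $h$ on the second factor. Then $|\xi|^2=\tr_gh$ and $\square\xi=0$. Formula (\ref{f:Bochner}) acquires one more term, from the curvature of $h$, and gives $\square|\xi|^2\leq-|\N\xi|^2+B|\xi|^4$. Since $|\del|\xi|^2|\leq|\xi||\N\xi|$, we get $\square\log|\xi|^2\leq B|\xi|^2$.
\end{proof}

In particular $\square u\geq0$ and $\square(u+|\gamma|^2)\leq0$. By the maximum principle,
\begin{equation}\label{f:u}
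|u|\leq N:=\sup_{M\times\{0\}}\big(|u|+|\gamma|^2\big),
\end{equation}
and the suprema of $|\gamma|$, $|\beta|$ and $|\eta|$ are nonincreasing in time.

\subsection{The metric estimate}

\begin{prop}\label{p:existence}
The solution $g_t$ exists for all $t\geq0$.
\end{prop}

\begin{proof}
Choose a constant $A\geq4|\beta|^2+4|\eta|^2$. By Lemmas \ref{l:evolution} and \ref{l:norms},
\[
\square\big(\pm\Re\dot f+4|\beta|^2+4|\eta|^2+A|\gamma|^2\big)\leq4|\Nb\eta||\Nb\beta|-2|\Nb\beta|^2-2|\Nb\eta|^2\leq0 .
\]
Thus $|\Re\dot f|\leq C$, and $|\Re f|\leq Ct$. By Lemma \ref{l:norms}, (\ref{f:f}) and (\ref{f:u}),
\[
\square(\log\tr_gh-B\Re f)\leq B(n-u)\leq C,
\]
so $\log\tr_gh\leq C(1+t)$. On a finite time interval the eigenvalues of $g$ relative to $h$ are therefore bounded away from zero. Their product $e^u$ is bounded, so they are also bounded above. Since $|\gamma|$ is bounded, Theorem \ref{t:reg} applies.
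\end{proof}

\section{Convergence}

We keep the notation of \S\ref{s:existence}. We first prove the two estimates for $\eta$ described in the introduction, and then deduce Theorems \ref{t:PCF} and \ref{t:main}. Function space norms are taken with respect to $h$.

\subsection{Decay and gap estimates}

\begin{lemma}\label{l:decay}
Let $\epsilon=\sup_{M\times\{0\}}(|u|+|\gamma|)$. There is a dimensional constant $C_n$ such that
\[
t|\eta|^2\leq C_n(\epsilon^2+\epsilon^4)\qquad\text{on }M\times[0,\infty).
\]
\end{lemma}

\begin{proof}
We have $|\eta|^2\leq\frac12|\del u|^2+2n|T|^2$, and $\square u^2\leq2N|T|^2-2|\del u|^2$ by (\ref{f:u}). With Lemma \ref{l:norms} this gives
\[
\square\big(t|\eta|^2+u^2+2(n+N)|\gamma|^2\big)\leq0 .
\]
Hence $t|\eta|^2\leq(1+2n+2N)\epsilon^2$, and $N\leq\epsilon+\epsilon^2$.
\end{proof}

The second estimate does not involve the flow.

\begin{lemma}\label{l:gap}
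There are $\delta,C_1>0$, depending only on $h$, with the following property. If $g$ lies in the Aeppli class of $h$ and $\|g-h\|_{C^0}\leq\delta$, then $\alpha$ can be chosen so that $g=h+D\alpha$ and
\[
\|g-h\|_{C^0}+\sup_M(|u|+|\gamma|)\leq C_1\sup_M|\eta| .
\]
\end{lemma}

\begin{proof}
Write $g=h+D\alpha$. For a real function $\phi$, adding $\ii\del\phi$ to $\alpha$ preserves $D\alpha$ and adds $\ii\Delta_h\phi$ to $\dv_h\alpha$. Since $\int_M\dv_h\alpha\,dV_h=0$, we may thus assume that $\dv_h\alpha$ is real. The kernel of the elliptic operator $\Delta_h=-\Nb^*\Nb$ on $(1,0)$-forms consists of the holomorphic forms, which are killed by $D$ and $\dv_h$. So we may also assume that $\alpha$ is $L^2$-orthogonal to this kernel.

Because $h$ is K\"ahler,
\[
\eta_i=g^{\bar lk}\Big(\tfrac12\N^h_i(D\alpha)_{k\bar l}+\del_{\bar l}(\del_k\alpha_i-\del_i\alpha_k)\Big).
\]
If $g^{\bar lk}$ is replaced by $h^{\bar lk}$, the first term becomes $\del_i\Re\dv_h\alpha=\del_i\dv_h\alpha$. By (\ref{f:P}) for the metric $h$, the whole expression then becomes $\Delta_h\alpha_i$. Fix $p>2n$ and take $\delta\leq\frac12$. The $L^p$ estimate for $\Delta_h$ gives
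\[
\|\alpha\|_{W^{2,p}}\leq C\|\Delta_h\alpha\|_{L^p}\leq C\sup_M|\eta|+C\delta\|\alpha\|_{W^{2,p}},
\]
with constants depending only on $h$. For small $\delta$ the last term is absorbed, and the Sobolev embedding yields $\|\alpha\|_{C^1}\leq C\sup_M|\eta|$. Each of $g-h$, $u$ and $\gamma$ is bounded by a multiple of $\|\alpha\|_{C^1}$.
\end{proof}

\subsection{Convergence of pluriclosed flow}

\begin{proof}[Proof of Theorem \ref{t:PCF}]
By Lemma \ref{l:background}, $g_0=h+D\alpha_0$. For $s\in[0,1]$ let $g^s_t$ be the pluriclosed flow starting at
\[
(1-s)h+sg_0=h+D(s\alpha_0).
\]
These flows exist for all time by Proposition \ref{p:existence}. By Lemma \ref{l:decay}, $t|\eta(g_t^s)|^2$ is bounded independently of $s$ and $t$. Choose $t_1$ so that $C_1\sup_M|\eta(g^s_t)|<\delta$ for all $s$ and all $t\geq t_1$.

Fix $t\geq t_1$. The function $s\mapsto\|g_t^s-h\|_{C^0}$ is continuous and vanishes at $s=0$. By Lemma \ref{l:gap} it never takes the value $\delta$. Therefore $g_t=g_t^1$ satisfies
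\[
\|g_t-h\|_{C^0}<\delta\qquad\text{for all }t\geq t_1 .
\]

Let $y(t)=\sup_M|\eta(g_t)|$, which is nonincreasing. Restart the flow at a time $t\geq t_1$, with the form $\alpha$ supplied by Lemma \ref{l:gap}. Then Lemma \ref{l:decay} applies with $\epsilon\leq C_1y(t)<\delta\leq1$, and gives
\[
\tau\,y(t+\tau)^2\leq2C_nC_1^2\,y(t)^2\qquad\text{for all }\tau>0.
\]
For $\tau=8C_nC_1^2$ this says that $y(t+\tau)\leq\frac12y(t)$. So $y$ decays exponentially, and by Lemma \ref{l:gap} so does $\|g_t-h\|_{C^0}$.

The metrics $g_t$ are now uniformly equivalent to $h$ on $[0,\infty)$, and $|\gamma|$ is bounded. Theorem \ref{t:reg} therefore bounds $g_t$ in every $C^k$ norm. The interpolation inequality $\|v\|_{C^k}^2\leq C\|v\|_{C^0}\|v\|_{C^{2k}}$, applied to $v=g_t-h$, completes the proof.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t:main}]
All structures in $[m]$ have the same $I$, so by Corollary \ref{c:rigidity} the hypothesis of (2) implies that of (1). Assume then that $(M,I)$ admits a K\"ahler metric. By Proposition \ref{p:transgression}, $c_1(M,I)=0$. By Theorem \ref{t:PCF} and \S\ref{ss:flows}, $m_t$ exists for all time, and $g_t$ converges exponentially to a Ricci-flat K\"ahler metric $h$. By (\ref{f:PCF}), the form $\eta$ decays exponentially together with all its space and time derivatives. The same is true of the exact forms $K=-\rho=-\ii\,d(\eta-\bar\eta)$.

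By Lemma \ref{l:families}, $F_t$, $b_t$ and $\psi_i^t=e^{\ii F_t}\wedge\psi_i$ converge exponentially in every $C^k$ norm. Since $J_t$ is $g_t$-orthogonal, (\ref{f:L}) shows that $\JJ_i^t$ is bounded in $C^0$. If it is bounded in $C^{k-1}$, then (\ref{f:canonical}) gives
\[
\|\dot\JJ_i\|_{C^k}\leq Ce^{-ct}\big(1+\|\JJ_i\|_{C^k}\big).
\]
By Gronwall's inequality and induction, $\JJ_i^t$ converges exponentially in every $C^k$ norm, and hence so does $J_t$.

The limit $m_\infty=(h,b_\infty,I,J_\infty)$ is a generalized K\"ahler structure, defined by the nowhere zero closed spinors $e^{\ii F_\infty}\wedge\psi_i$. It is a generalized Calabi-Yau geometry by Corollary \ref{c:rigidity}. The numbers $V_i$ are constant along the flow by Lemma \ref{l:families}, so the constant $\Phi(m_\infty)$ equals $\lambda$. Thus $\MM_i(m_t)\to\lambda V_i$, which proves (1).

Finally, substitute $t=r/(1-r)$. By the exponential decay, the flow becomes an exact canonical family which is smooth on the closed interval $0\leq r\leq1$ and joins $m$ to $m_\infty$. Hence $m_\infty\in[m]$. By Proposition \ref{p:unique} it is the only generalized Calabi-Yau geometry in $[m]$, which proves (2).
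\end{proof}

\end{document}
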